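\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\diam}{diam}

\title[Sharp stability of Brenier potentials by sorting a sample]
{Sharp Stability of Brenier Potentials\\ by Sorting a Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp stability inequality for Brenier potentials
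with a uniformly log-concave source, due to Letrouit and Manole and,
independently, to Ruan. It rests on one observation: an i.i.d.\ sample from the
source remains uniformly log-concave after it is sorted by optimal assignment
to fixed distinct points. The theorem then follows from the classical
Poincar\'e inequality and the law of large numbers. The proof involves no
Monge--Amp\`ere equation and no Laguerre cells, and it applies directly to
non-smooth sources and unbounded targets.
\end{abstract}

\maketitle

{\hypersetup{hidelinks}\tableofcontents}

\section{Introduction}

Uniform log-concavity is one of the simplest sources of dimension-free variance
bounds. Given $\kappa>0$, a probability measure $\nu$ on $\R^N$ is called
\emph{$\kappa$-uniformly log-concave} if it has a density $e^{-V}$, where
$V:\R^N\to\R\cup\{+\infty\}$ and $V-\frac\kappa2|\cdot|^2$ is convex. Such a
measure has Gaussian tails, and it gives full mass to the interior $\Omega_\nu$
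of the convex set $\{V<\infty\}$. It satisfies the classical Poincar\'e
inequality \cite{BL}: if $f$ is locally Lipschitz on $\Omega_\nu$ and
$\nabla f\in L^2(\nu)$, then $f\in L^2(\nu)$ and
\begin{equation}\label{e:poincare}
\Var_\nu(f)\leq \frac1\kappa\int|\nabla f|^2\,\dd\nu .
\end{equation}

Letrouit and Manole \cite{LM} found that \eqref{e:poincare} can be improved
when $f$ is written as a difference of two convex functions. The $L^2$ distance
between the two gradients may then be replaced by the Wasserstein distance
between their laws. They call the result a \emph{Brenier stability inequality}.
In this note we show that it follows from \eqref{e:poincare} itself, applied in
higher dimension and on a suitable convex cone.

\subsection{Main Results}
We give a new proof of the following statement, which is
\cite[Theorem~1.1]{LM}. See also \cite[Theorem~1.1]{Ruan}.

\begin{theorem}[Letrouit--Manole, Ruan]\label{t:main}
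Let $\rho$ be $\kappa$-uniformly log-concave on $\R^d$. Let
$\phi_0,\phi_1:\Omega_\rho\to\R$ be convex with gradients in $L^2(\rho)$, and
set $\mu_j=(\nabla\phi_j)_\#\rho$. Then
\begin{equation}\label{e:main}
\Var_\rho(\phi_1-\phi_0)\leq\frac1\kappa\,W_2^2(\mu_0,\mu_1).
\end{equation}
\end{theorem}

The source need not be smooth or have full support, and convex functions on
$\R^d$ are covered by restriction to $\Omega_\rho$. Equality holds when
$\rho=\mathcal N(0,\kappa^{-1}I_d)$ and $\phi_0,\phi_1$ are linear.

We deduce Theorem~\ref{t:main} from an analogue for the assignment problem,
which holds with the same constant for every sample size $n$. For
$x=(x_1,\dots,x_n)\in(\R^d)^n$ and a permutation $\pi$ of $\{1,\dots,n\}$,
write $\pi x=(x_{\pi(1)},\dots,x_{\pi(n)})$. The value of the optimal
assignment between $x$ and $y\in(\R^d)^n$ is
\begin{equation}\label{e:M}
M_y(x)=\max_\pi\,\langle\pi x,y\rangle=\max_\pi\,\langle x,\pi y\rangle,
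\qquad\text{where }\langle x,y\rangle=\sum_{i=1}^n\langle x_i,y_i\rangle .
\end{equation}

\begin{proposition}\label{p:finite}
Let $\rho$ be $\kappa$-uniformly log-concave on $\R^d$, and let $\rho^n$ be its
$n$-fold product. For all $n\geq1$ and $y,z\in(\R^d)^n$,
\begin{equation}\label{e:finite}
\Var_{\rho^n}(M_z-M_y)\leq\frac1\kappa\sum_{i=1}^n|z_i-y_i|^2 .
\end{equation}
\end{proposition}

Besides \eqref{e:poincare}, we use one other standard fact, the law of large
numbers for optimal matching. If $\rho$ has a finite second moment and $X,X'$
are independent with law $\rho^n$, then
\begin{equation}\label{e:lln}
\eps_n:=\Big(\frac1n\,\E\min_\pi|X'-\pi X|^2\Big)^{1/2}
\underset{n\to\infty}{\longrightarrow}0 .
\end{equation}
No rate of convergence is needed.

\subsection{Connections to Earlier Work}
We know of two earlier routes to Theorem~\ref{t:main}. The first, in \cite{LM},
linearizes the Monge--Amp\`ere equation along a curve of targets and estimates
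the linearized operator through a Neumann problem and a Bochner--Reilly
formula. It relies on the boundary regularity theory of Caffarelli and Urbas,
on the differentiability of the potentials along the curve, and on Schauder
estimates. The source, its support and the targets must therefore all be
approximated. Wang and Wang \cite{WW} and Han and Zhu \cite{HZ} have since
obtained weighted inequalities for other sources by this method.

The second route is that of Ruan \cite{Ruan}. Like the earlier preprint
\cite{OAI} on uniform sources, it works with finitely supported targets. The
masses and first moments of the Laguerre cells are differentiated, which
produces integrals over their faces. The resulting matrix is analyzed through
the adjacency graph of the cells, the weights of the cells are shown to be
$C^1$ functions of the atoms, and a variance decomposition gives the constant.

As in \cite{LM}, we move the target along straight lines and integrate a bound
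on a derivative. The simplification comes from the object being
differentiated. A Brenier potential is defined implicitly, by a constraint on
the law of its gradient, so its derivative has to be found by inverting a
linear operator. In contrast, $M_y(x)$ is an explicit maximum of finitely many
linear functions of $y$. We need neither Brenier's theorem nor Kantorovich
duality.

Several ingredients have precedents. For $d=1$, Lemma~\ref{l:sort} below is the
familiar formula for the joint density of order statistics; for the use of
their log-concavity in transport estimates, see Bobkov and Ledoux \cite{BoL}.
Ordering a multivariate sample by optimal assignment is the basis of
transport-based ranks \cite{HBCM}. The function $M_y$ is a \emph{max filter} in
the sense of \cite{CIMP}, and the cones we use are the Voronoi cells of a group
orbit studied in \cite{MQ}. Lemma~\ref{l:lin} is a version of the linearization
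of the empirical transport cost due to del Barrio and Loubes \cite{dBL}, with
\eqref{e:poincare} in place of the Efron--Stein inequality. Its proof controls
a transport plan by its duality gap, a standard device (see for instance
\cite{Gigli}). Finally, Gozlan \cite{Gozlan} derived transport inequalities
from dimension-free bounds on $\rho^n$ by way of empirical measures. To our
knowledge, what is new here is Proposition~\ref{p:finite} for $d\geq 2$ and the
deduction of Theorem~\ref{t:main} from it. We do not treat the separate result
\cite[Theorem~1.4]{LM} on compactly supported sources that are merely
log-concave.

\subsection{Outline}
Section~\ref{s:strategy} explains the idea. The proof occupies
Sections~\ref{s:reduction} and~\ref{s:proof}. The first relates $M_y$ to
Brenier potentials, and the second proves Proposition~\ref{p:finite} and
Theorem~\ref{t:main}. For completeness, Appendix~\ref{a:omitted} derives
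\eqref{e:poincare} from its usual smooth form and proves \eqref{e:lln}.

\subsection{Notation}
On both $\R^d$ and $(\R^d)^n$, $|\cdot|$ is the Euclidean norm, without
normalization. We write $T_\#\rho$ for the image of $\rho$ under $T$. The
quantity $W_2^2(\mu_0,\mu_1)$ is the infimum of $\int|a-b|^2\,\dd\gamma(a,b)$
over couplings $\gamma$ of $\mu_0$ and $\mu_1$. The standard deviation
$\sd(F)=\Var_{\rho^n}(F)^{1/2}$ is a seminorm on $L^2(\rho^n)$. A convex
function $\phi:\Omega_\rho\to\R$ is locally Lipschitz and almost everywhere
differentiable. We extend it by $+\infty$ outside $\Omega_\rho$ and set
$\phi^*(b)=\sup_a\{\langle a,b\rangle-\phi(a)\}$. From now on, $\rho$ is
$\kappa$-uniformly log-concave on $\R^d$.

\subsection*{Statement on AI use}
The argument and the text of this note were produced by an AI system.

\section{Proof strategy}\label{s:strategy}

Let $y$ be a large sample from $(\nabla\phi)_\#\rho$, and let $x$ be a sample
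from $\rho$. The optimal assignment sends most points $x_i$ close to
$\nabla\phi(x_i)$. Up to an additive constant, $M_y(x)$ therefore behaves like
$\sum_i\phi(x_i)$. If the pairs $(y_i,z_i)$ are drawn from an optimal coupling
of $\mu_0$ and $\mu_1$, the two sides of \eqref{e:finite} are thus close to $n$
times the two sides of \eqref{e:main}.

One cannot prove \eqref{e:finite} by applying \eqref{e:poincare} to $M_z-M_y$,
because a small change of $y$ can change the optimal permutation. We first
differentiate in the target instead. The derivative of $w\mapsto M_w(x)$ in a
direction $v$ is $\langle R_w(x),v\rangle$, where $R_w(x)$ is the list $x$
sorted to match $w$. For $d\geq2$ this is in general a discontinuous function
of $x$. However, it is invariant under permutations of $x$, so its variance can
be computed on the set of lists that are already sorted. That set is a
\emph{convex} cone, on which the function is \emph{linear}, and there
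\eqref{e:poincare} gives the bound $|v|^2/\kappa$.

\section{Reduction to the assignment problem}\label{s:reduction}

The next lemma makes the first paragraph of Section~\ref{s:strategy} precise.

\begin{lemma}\label{l:lin}
Let $\phi:\Omega_\rho\to\R$ be convex with $\nabla\phi\in L^2(\rho)$. Set
$\mu=(\nabla\phi)_\#\rho$ and $\Phi(x)=\sum_{i=1}^n\phi(x_i)$. Then
$$
\frac1n\int\Var_{\rho^n}(M_y-\Phi)\,\dd\mu^n(y)
\underset{n\to\infty}{\longrightarrow}0 .
$$
\end{lemma}

\begin{proof}
Let $X,X'$ be independent with law $\rho^n$, and let $Y_i=\nabla\phi(X_i')$, so
that $Y\sim\mu^n$. Two different linear forms agree only on a hyperplane.
Hence, almost surely, exactly one vector $Q$ among the rearrangements of $Y$
satisfies $\langle X,Q\rangle=M_Y(X)$, and $Q=\nabla M_Y(X)$. Permuting $X$
permutes $Q$ in the same way, so the pairs $(X_i,Q_i)$ all have the same law.
Since $Q$ is a rearrangement of $Y$, it follows that $Q_1\sim\mu$.

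The measure $\rho^n$ is $\kappa$-uniformly log-concave, so \eqref{e:poincare}
gives
$$
\frac1n\int\Var_{\rho^n}(M_y-\Phi)\,\dd\mu^n(y)
\leq\frac1{\kappa n}\,\E|Q-\nabla\Phi(X)|^2=\frac1\kappa\,\E D_n^2,
\qquad D_n:=|Q_1-\nabla\phi(X_1)| .
$$
Both $Q_1$ and $\nabla\phi(X_1)$ have the fixed law $\mu$, whose second moment
is finite, so the variables $D_n^2$ are uniformly integrable. It remains to
show that $D_n\to0$ in probability.

Consider the gap in the Fenchel--Young inequality,
$$
G_n:=\phi(X_1)+\phi^*(Q_1)-\langle X_1,Q_1\rangle\geq0 .
$$
We have $\phi(X_1')+\phi^*(Y_1)=\langle X_1',Y_1\rangle$, and all three terms
are integrable because $\phi\in L^2(\rho)$ by \eqref{e:poincare}. The pairs
$(X_1,Q_1)$ and $(X_1',Y_1)$ have the same marginals. Therefore, by
Cauchy--Schwarz and \eqref{e:lln},
\begin{equation}\label{e:gap}
\E G_n=\frac1n\,\E\big[\langle X',Y\rangle-M_Y(X)\big]
=\frac1n\,\E\min_\pi\,\langle X'-\pi X,Y\rangle
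\leq\eps_n\|\nabla\phi\|_{L^2(\rho)}\longrightarrow0 .
\end{equation}
At each point $a$ where $\phi$ is differentiable,
$$
\omega_r(a):=\sup_{|e|=1}
\Big\{\frac{\phi(a+re)-\phi(a)}r-\langle\nabla\phi(a),e\rangle\Big\}
\underset{r\downarrow0}{\longrightarrow}0 .
$$
Choose a unit vector $e$ with $\langle Q_1-\nabla\phi(X_1),e\rangle=D_n$. The
inequality $\phi^*(Q_1)\geq\langle X_1+re,Q_1\rangle-\phi(X_1+re)$ yields
$$
D_n\leq\frac{G_n}r+\omega_r(X_1)\qquad\text{for every }r>0 .
$$
By \eqref{e:gap}, we get
$\limsup_n\P(D_n>2\delta)\leq\rho(\omega_r>\delta)$ for every $\delta>0$.
Letting $r\downarrow0$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{p:finite} and Theorem \ref{t:main}}
\label{s:proof}

For $w,x\in(\R^d)^n$, let $R_w(x)$ be the rearrangement $\pi x$ that maximizes
$\langle\pi x,w\rangle$. Ties are broken by a fixed ordering of the
permutations, so that $R_w(x)$ is a Borel function of $(w,x)$. The following
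observation is the heart of the proof.

\begin{lemma}[Sorting preserves uniform log-concavity]\label{l:sort}
If $w_1,\dots,w_n$ are distinct, then $(R_w)_\#\rho^n$ is $\kappa$-uniformly
log-concave on $(\R^d)^n$.
\end{lemma}

\begin{proof}
The set of sorted lists,
$$
C_w=\big\{x\in(\R^d)^n:\ \langle x,w\rangle\geq\langle\pi x,w\rangle
\text{ for all }\pi\big\},
$$
is defined by linear inequalities, and so it is convex. Since the $w_i$ are
distinct, the $n!$ linear forms $x\mapsto\langle\pi x,w\rangle$ are distinct.
For $x$ outside finitely many hyperplanes, there is thus exactly one $\pi$ with
$\pi x\in C_w$, and $R_w(x)=\pi x$. As $\rho^n$ is invariant under
permutations, every Borel set $A$ satisfies
$$
\rho^n(R_w\in A)=\sum_\pi\rho^n\{x:\pi x\in A\cap C_w\}=n!\,\rho^n(A\cap C_w).
$$
So $(R_w)_\#\rho^n$ is $\rho^n$ conditioned on $C_w$. If $\rho$ has density
$e^{-V}$, the potential of this measure is $\sum_iV(x_i)-\log n!$ on $C_w$ and
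$+\infty$ elsewhere. It remains convex after subtracting $\frac\kappa2|x|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:finite}]
Since $|M_y(x)-M_{y'}(x)|\leq|x|\,|y-y'|$, both sides of \eqref{e:finite} are
continuous in $y$. We may therefore assume that $y_1,\dots,y_n$ are distinct.
Let $v=z-y$ and $w(t)=y+tv$. The points $w_1(t),\dots,w_n(t)$ are then distinct
for all but finitely many $t$. For each such $t$, Lemma~\ref{l:sort} allows us
to apply \eqref{e:poincare} to the measure $(R_{w(t)})_\#\rho^n$ and the linear
function $\langle\cdot,v\rangle$. This gives
\begin{equation}\label{e:linear}
\sd\big(\langle R_{w(t)},v\rangle\big)\leq\kappa^{-1/2}|v| .
\end{equation}
For fixed $x$, the function $t\mapsto M_{w(t)}(x)$ is the maximum of the
finitely many affine functions
$\langle\pi x,y\rangle+t\langle\pi x,v\rangle$. Away from its corners, its
slope is that of any maximizer. Hence
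$$
M_z(x)-M_y(x)=\int_0^1\langle R_{w(t)}(x),v\rangle\,\dd t ,
$$
where the integrand is bounded in absolute value by $|x|\,|v|\in L^2(\rho^n)$.
By Minkowski's integral inequality and \eqref{e:linear},
$\sd(M_z-M_y)\leq\kappa^{-1/2}|v|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:poincare}, $\phi_0,\phi_1\in L^2(\rho)$. Let
$\Phi_j(x)=\sum_{i=1}^n\phi_j(x_i)$ for $j=0,1$. For all $y,z\in(\R^d)^n$,
independence, the triangle inequality and Proposition~\ref{p:finite} give
$$
\sqrt{n\Var_\rho(\phi_1-\phi_0)}=\sd(\Phi_1-\Phi_0)
\leq\kappa^{-1/2}|z-y|+\sd(M_y-\Phi_0)+\sd(M_z-\Phi_1).
$$
Let $\gamma$ be any coupling of $\mu_0$ and $\mu_1$. Draw the pairs $(y_i,z_i)$
independently from $\gamma$, and take expectations. Since $y\sim\mu_0^n$ and
$z\sim\mu_1^n$, the last two terms contribute $o(\sqrt n)$ by
Lemma~\ref{l:lin} and Jensen's inequality. Moreover,
$\E|z-y|^2=n\int|a-b|^2\,\dd\gamma(a,b)$. Dividing by $\sqrt n$ and letting
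$n\to\infty$, we obtain
$$
\Var_\rho(\phi_1-\phi_0)\leq\frac1\kappa\int|a-b|^2\,\dd\gamma(a,b).
$$
Taking the infimum over $\gamma$ proves \eqref{e:main}.
\end{proof}

\begin{remark}
The constant in \eqref{e:main} comes only from \eqref{e:linear}, that is, from
the fact that a $\kappa$-uniformly log-concave measure has covariance at most
$\kappa^{-1}I$. Any finite Poincar\'e constant for $\rho$ would do in
Lemma~\ref{l:lin}. What matters in \eqref{e:linear} is that $\kappa$ survives
conditioning on a convex set, even one of mass $1/n!$. A Poincar\'e constant
alone need not survive such conditioning, and indeed \eqref{e:main} fails with
every constant for some log-concave sources \cite[Corollary~1.3]{LM}.
\end{remark}

\appendix

\section{Omitted Proofs}\label{a:omitted}

Both facts below are classical. We include the arguments so that the exact
forms used above can be checked.

\subsection{The inequality \eqref{e:poincare} without smoothness}
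We start from the usual statement, which is contained in
\cite[Theorem~4.1]{BL}: inequality \eqref{e:poincare} holds if
$V\in C^2(\R^N)$, $\nabla^2V\succeq\kappa I$ and $f\in C_c^\infty(\R^N)$.

For general $\nu$, let $U=V-\frac\kappa2|\cdot|^2$, and let
$K\subset\Omega_\nu$ be compact and convex with non-empty interior. The
functions
$$
U_k(x)=\min_{u\in K}\{U(u)+k|x-u|\}
$$
are convex, $k$-Lipschitz and bounded below by $\min_KU$. They tend to $U$ on
$K$ and to $+\infty$ elsewhere. Mollifying $U_k$ at scale $k^{-2}$ makes it
smooth and preserves these properties. Apply the smooth statement to the
densities proportional to $e^{-U_k-\kappa|\cdot|^2/2}$. By dominated
convergence, \eqref{e:poincare} holds for $\nu$ conditioned on $K$ and for
$f\in C_c^\infty(\R^N)$. It extends to locally Lipschitz $f$ on $\Omega_\nu$ by
cutting $f$ off outside a neighborhood of $K$ and mollifying. In particular,
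$$
\frac12\iint_{K\times K}\big(f(x)-f(x')\big)^2\,\dd\nu(x)\,\dd\nu(x')
\leq\frac1\kappa\int|\nabla f|^2\,\dd\nu .
$$
Let $K$ increase to $\Omega_\nu$. By monotone convergence, the same bound holds
for the integral over $\Omega_\nu\times\Omega_\nu$. This gives $f\in L^2(\nu)$
by Fubini's theorem, and then \eqref{e:poincare}.

\subsection{Proof of \eqref{e:lln}}
Given $\delta>0$, choose a Borel map $q$ from $\R^d$ to a finite set
$F\subset\R^d$ with $\|q-\mathrm{id}\|_{L^2(\rho)}\leq\delta$. For $b\in F$,
let $N_b$ and $N_b'$ count the indices $i$ with $q(X_i)=b$ and $q(X_i')=b$
respectively. These are independent binomial variables with the same law, so
$\E|N_b-N_b'|\leq\sqrt n$. Some permutation $\pi$ satisfies
$q(X_{\pi(i)})=q(X_i')$ for all but at most $\sum_b|N_b-N_b'|$ indices. By the
triangle inequality,
$$
\eps_n\leq2\delta+\diam(F)\,\big(\#F/\sqrt n\big)^{1/2}.
$$
Let $n\to\infty$, and then $\delta\to0$.

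\begin{thebibliography}{99}

\bibitem{BoL}
S.~Bobkov and M.~Ledoux.
One-dimensional empirical measures, order statistics, and Kantorovich transport
distances.
\emph{Mem. Amer. Math. Soc.}, 261(1259), 2019.

\bibitem{BL}
H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems,
including inequalities for log concave functions, and with an application to
the diffusion equation.
\emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{CIMP}
J.~Cahill, J.~W. Iverson, D.~G. Mixon and D.~Packer.
Group-invariant max filtering.
arXiv:2205.14039, 2022.

\bibitem{dBL}
E.~del Barrio and J.-M. Loubes.
Central limit theorems for empirical transportation cost in general dimension.
\emph{Ann. Probab.}, 47:926--951, 2019.

\bibitem{Gigli}
N.~Gigli.
On H\"older continuity-in-time of the optimal transport map towards measures
along a curve.
\emph{Proc. Edinb. Math. Soc.}, 54:401--409, 2011.

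\bibitem{Gozlan}
N.~Gozlan.
A characterization of dimension free concentration in terms of transportation
inequalities.
\emph{Ann. Probab.}, 37:2480--2498, 2009.

\bibitem{HBCM}
M.~Hallin, E.~del Barrio, J.~Cuesta-Albertos and C.~Matr\'an.
Distribution and quantile functions, ranks and signs in dimension $d$: a
measure transportation approach.
\emph{Ann. Statist.}, 49:1139--1165, 2021.

\bibitem{HZ}
B.-X. Han and Z.-N. Zhu.
The coupled Bochner method in optimal transport (also titled \emph{Transport
stability and Wasserstein proximal maps: a coupled Bochner approach}).
arXiv:2611.40681, 2026.

\bibitem{LM}
C.~Letrouit and T.~Manole.
Sharp stability of Brenier potentials and its link to Poincar\'e inequalities.
arXiv:2610.37659, 2026.

\bibitem{MQ}
D.~G. Mixon and Y.~Qaddura.
Injectivity, stability, and positive definiteness of max filtering.
arXiv:2212.11156, 2022.

\bibitem{OAI}
OpenAI.
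Sharp one-third stability of Brenier maps.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Ruan}
Y.~Ruan.
Sharp potential and Brenier map $W_2$-stability for log-concave sources.
arXiv:2610.39272, 2026.

\bibitem{WW}
S.~Wang and X.~Wang.
One-third H\"older stability of optimal transport maps from log-concave
sources.
arXiv:2611.05534, 2026.

\end{thebibliography}

\end{document}
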